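# THE MINIMAL ENTROPY MARTINGALE MEASURE FOR BARNDORFF-NIELSEN/SHEPHARD TYPE MODELS WITHOUT GROWTH OR MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We consider stochastic volatility models in which the prices and a finite variation volatility factor have common jumps. We show that the minimal entropy martingale measure always exists and is given by the largest solution of a semilinear integro-PDE. No growth condition on the price coefficients and no moment condition on the factor is needed. The solution is classical under a structural condition which covers both compact state spaces and Ornstein–Uhlenbeck factors. This settles the Barndorff-Nielsen/Shephard model for all parameters and all driving subordinators. An example shows that, without the structural condition, there may be no classical solution bounded from above.

## 1. Introduction.

This paper determines the minimal entropy martingale measure (MEMM) for a class of jump-diffusion stochastic volatility models with unbounded coefficients. The MEMM is the pricing measure associated with exponential utility; its general theory is due to Frittelli [6], Grandits and Rheinländer [7] and Delbaen et al. [4].

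The closest earlier work is that of Rheinländer and Steiger [14], who introduced the class of models and the integro-PDE studied here. Their Theorems 3.8 and 3.9 give a classical solution, and from it the MEMM, when the factor lives on a compact interval, the volatility is bounded and the drift is positive. The model of Barndorff-Nielsen and Shephard (BN–S) [1] does not fit these assumptions. It is treated separately in [14], Corollary 4.5, by means of an existence theorem from [16]. That result requires a positive market price of risk and the exponential moment condition

$$\int_0^\infty \big(e^{(\beta+1/2)^2x/\lambda}-1\big)\,\nu(dx)<\infty \tag{1.1}$$

on the Lévy measure of the subordinator.

We prove the following.

1. For any number of assets and factors, and price coefficients of arbitrary growth, the MEMM exists, is equivalent to the physical measure and has the form found in [14]. The integro-PDE is here understood in a mild sense (Theorem 3.2).
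2. The solution is classical if the coefficients satisfy relative bounds on their derivatives and, outside a compact set, the factor jumps do not expand distances and the relative price jumps do not depend on the factor. If the market price of risk is bounded, the condition on the jumps is not needed (Theorem 3.5).
3. In every BN–S model the integro-PDE has exactly one classical solution bounded from above, and it yields the MEMM. Neither (1.1), nor any other moment condition, nor a sign condition on the drift is needed (Theorem 4.1).
4. Compactness cannot simply be dropped from the classical existence theorem of [14]. There is a smooth model satisfying Assumption 3.1 of [14] in which no classical solution bounded from above exists (Theorem 4.4).

Other known results impose one of three restrictions. Grandits and Rheinländer [7] and Benth and Meyer-Brandis [3] compute the MEMM for continuous prices, in which case the equation can be linearized. The backward SDE results of Becherer [2] and Morlais [12] assume a bounded market price of risk. Kallsen and Muhle-Karbe [10] and Richter [15] solve utility problems in unbounded models whose value function is exponentially affine. For the BN–S model with leverage, Hubalek and Sgarra [8] observe that the MEMM differs in general from the Esscher transforms and from the structure-preserving measures of [13]. Corollary 4.2 below lists exactly the cases in which the subordinator keeps independent increments.

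Section 2 contains the setup and the verification results. Section 3 treats the general model, and Section 4 the BN–S model and the counterexample. Two technical proofs are deferred to the Appendix.

The form of the density is taken from [14]. The verification combines the usual martingale optimality argument (see [2, 12]) with the entropy criterion for uniform integrability. For bounded coefficients we use a Feynman–Kac fixed point argument, as in [5]. Two further arguments remove the growth conditions. First, conditioning on the event that the total size of the jumps is moderate bounds every solution from below. Second, the gradient of the solution is estimated under the MEMM itself, where it is controlled by the entropy.

## 2. Preliminaries and verification results.

Fix $T>0$. Let $(\Omega,\mathcal F,\mathbb F,P)$ carry a $d$-dimensional Brownian motion $B$ and an independent Poisson random measure $N$ on $(0,T]\times\mathbb X$ with intensity $dt\,\nu(dx)$. Here $\mathbb X$ is a Borel subset of a Euclidean space and $\nu$ is $\sigma$-finite. The filtration is the augmented one generated by $B$ and $N$, and $\mathcal F=\mathcal F_T$. We write $\widetilde N$ for the compensated measure and follow the notation of [9].

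Let $E\subset\mathbb R^n$ be closed and convex with nonempty interior, and put $D=[0,T]\times E$. The factor $V$ and the $d$-dimensional return process $R$ satisfy

$$dV_s=a(s,V_s)\,ds+\int\gamma(s,V_{s-},x)\,N(ds,dx),\tag{2.1}$$

$$dR_s=b(s,V_s)\,ds+\sigma(s,V_s)\,dB_s+\int w(s,V_{s-},x)\,N(ds,dx).\tag{2.2}$$

The prices are $S^i=S_0^i\,\mathcal E(R^i)$. The following assumption is in force throughout.

**ASSUMPTION 2.1.** There are a bounded function $\kappa\ge0$ in $L^1(\nu)$ and a point $y_0\in E$ such that:

1. The coefficients are Borel, and continuous in $(t,y)\in D$ for each $x$. The matrix $\sigma$ is invertible and $w^i>-1$.
2. Uniformly in $t$, $a$ is Lipschitz in $y$ and $\gamma(t,\cdot,x)$ is Lipschitz with constant $\kappa(x)$. The function $\Gamma(x)=\max_t|\gamma(t,y_0,x)|$ satisfies $\Gamma\wedge1\le\kappa$.
3. $E$ is invariant under the flow of $a$ and under the maps $y\mapsto y+\gamma(t,y,x)$.
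4. For each compact $K\subset E$ we have $|w|\le C_K\kappa$ on $[0,T]\times K$.

**REMARK 2.2.** The model of [14] is the case $d=n=1$, with $a=\eta^V$, $\gamma=W^V$, $\sigma=\sigma^M$, $w=W^M$ and $b=\eta^M-\int W^M d\nu$. We read the bounds on the jump coefficients in Assumption 3.1 of [14] as domination by a bounded integrable function of $x$, which is automatic if $\nu$ is finite. That assumption then implies ours. We require neither moments of $\gamma$ nor global bounds on $b$, $\sigma$, $\sigma^{-1}$ or $w$.

The variable $\Xi=((\kappa+\Gamma)*N)_T$ is a.s. finite. Hence (2.1) is, path by path, a Stieltjes equation with Lipschitz coefficients. Its solution $V=V^{t,y}$, started from $y$ at time $t$, is a Markov process in $E$ and is a functional of $N$. Gronwall's lemma gives

$$\sup_s|V^{t,y}_s|\le C(1+|y|+\Xi)e^{\Xi},\qquad |V_s^{t,y}-V_s^{t,y'}|\le Ce^{(\kappa*N)_T}|y-y'|.\tag{2.3}$$

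It also shows that $V^{t_k,y_k}\to V^{t,y}$ a.s., uniformly on the common time interval, if $(t_k,y_k)\to(t,y)$. If $a$ and $\gamma$ have continuous $y$-derivatives, then $J=\partial_yV^{t,y}$ exists, solves the linearized equation and has the same continuity property.

Once a starting point $(t,y)$ is fixed, integrals start at $t$ and their integrands are evaluated at $(s,V_{s-})$. We write $I(Q,P)=\mathbb E[\frac{dQ}{dP}\log\frac{dQ}{dP}]$ and recall that

$$I(Q,P)\ge \mathbb E_Q[\xi]-\log\mathbb E[e^\xi]\tag{2.4}$$

whenever $\xi$ is $Q$-integrable, or nonnegative with $\mathbb E[e^\xi]<\infty$.

**DEFINITION 2.3.** Let $\mathcal M(t,y)$ be the set of probability measures $Q\ll P$ under which $R$, or equivalently $S$, is a local martingale in the model started at $(t,y)$. The *entropy function* is

$$H(t,y)=\inf_{Q\in\mathcal M(t,y)}I(Q,P).$$

A minimizer with finite entropy is called the MEMM. It is unique, because $R$ is locally bounded, so that $\mathcal M(t,y)$ is convex, and $I(\cdot,P)$ is strictly convex.

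Let $\mathcal U$ be the set of Borel functions $u$ on $D$ which are locally bounded, bounded from above and zero at $t=T$. For $u\in\mathcal U$ put $\Delta u(t,y,x)=u(t,y+\gamma(t,y,x))-u(t,y)$ and

$$F(p)=p\cdot b+\tfrac12|\sigma^\top p|^2+\int e^{\Delta u}(e^{p\cdot w}-1)\,d\nu,\qquad f=\min_{p\in\mathbb R^d}F(p).$$

As a function of $\sigma^\top p$, $F$ has Hessian at least the identity. It therefore has a unique minimizer $\phi=\phi(t,y)$, characterized by

$$b+\sigma\sigma^\top\phi+\int w\,\zeta\,d\nu=0,\qquad \zeta:=e^{\Delta u+\phi\cdot w}.\tag{2.5}$$

Evaluating the gradient at $p=0$, we also get

$$|\sigma^\top\phi|\vee\sqrt{-2f}\le|\sigma^{-1}b|+\int|\sigma^{-1}w|\,e^{\Delta u}\,d\nu.\tag{2.6}$$

Thus $\phi$ and $f\le0$ are locally bounded Borel functions. The integro-PDE is

$$\partial_tu+a\cdot\nabla u+g(t,y,u)=0,\qquad u(T,\cdot)=0,\tag{2.7}$$

where

$$g=f+\int(e^{\Delta u}-1)\,d\nu=\min_p\Big\{p\cdot b+\tfrac12|\sigma^\top p|^2+\int(e^{\Delta u+p\cdot w}-1)\,d\nu\Big\}.$$

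This is equation (3.9) of [14], where $\phi$ is called $\widehat\phi$ and $\zeta=1-\widehat\lambda W^M+W^L$.

**DEFINITION 2.4.** A *classical solution* is a function $u\in\mathcal U\cap C^1(D)$ satisfying (2.7). A *mild solution* is a function $u\in\mathcal U$ such that, with $v=e^u$ and for every starting point,

$$M_s=v(s,V_s)+\int_t^s(vf)(r,V_r)\,dr$$

is a purely discontinuous local martingale with jumps $v(s,V_s)-v(s,V_{s-})$.

If $u\in\mathcal U$ is locally Lipschitz in $y$, uniformly in $t$, then

$$|e^{\Delta u}-1|\le C_K\kappa\qquad\text{on }[0,T]\times K\tag{2.8}$$

for each compact $K$. So the integral in (2.7) converges absolutely for classical solutions. By Itô's formula they are mild solutions.

**LEMMA 2.5.** *Let $u$ be a mild solution, let $p:D\to\mathbb R^d$ be Borel and locally bounded, and put $X^p=\int p\cdot dR$. Then*

$$e^{X^p}v(\cdot,V)-\int e^{X^p}v\,(F(p)-f)\,ds$$

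*is a local martingale.*

PROOF. Since $M$ is purely discontinuous, the product rule gives

$$d\big(e^{X^p}v\big)=e^{X^p_-}\Big[dM+v\big(p\cdot b+\tfrac12|\sigma^\top p|^2-f\big)ds+v\,\sigma^\top p\cdot dB+v\int e^{\Delta u}(e^{p\cdot w}-1)N(ds,dx)\Big].$$

It remains to compensate the last term. □

For a mild solution $u$ we define

$$X=\int\phi\cdot dR,\qquad Z_s=\exp\big(X_s+u(s,V_s)-u(t,y)\big).\tag{2.9}$$

By Lemma 2.5, $Z$ is a positive local martingale. Its jumps are $Z_-(\zeta-1)$, and its continuous martingale part can be read off from the proof. Hence

$$Z=\mathcal E\Big(\int\sigma^\top\phi\cdot dB+(\zeta-1)*\widetilde N\Big).\tag{2.10}$$

The verification needs no integrability assumption on the model.

**THEOREM 2.6.** (i) *If $u$ is a mild solution, then $Z$ is the density process of a measure $Q^u\in\mathcal M(t,y)$ equivalent to $P$, and $I(Q^u,P)\le-u(t,y)$.*

(ii) *Let $\chi\ge1$ be continuous on $D$, and let $u$ be a mild solution for the model with $\sqrt\chi\,\sigma$ in place of $\sigma$. Then $I(Q,P)\ge-u(t,y)$ for every $Q\in\mathcal M(t,y)$ with $\mathbb E_Q[\sup_s|u(s,V_s)|]<\infty$.*

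PROOF. (i) By the product rule, the drift of $ZR$ is $Z$ times the left-hand side of the first equation in (2.5). So $ZR$, and likewise $ZX$, is a local martingale. Let

$$\tau_j=T\wedge\inf\{s\ge t:|X_s|+|V_s|\ge j\}.$$

Then $\tau_j=T$ for large $j$, a.s. The process $X^{\tau_j}$ is bounded by Assumption 2.1.4, and so is $Z^{\tau_j}$ because $u$ is bounded from above. Thus $\mathbb E[Z_{\tau_j}]=1$ and $\mathbb E[Z_{\tau_j}X_{\tau_j}]=0$. Since $u(T,\cdot)=0$,

$$\mathbb E[Z_{\tau_j}\log Z_{\tau_j}]\le-u(t,y)+(\sup u)\,\mathbb E[Z_{\tau_j};\tau_j<T].$$

The right-hand side is bounded, so $(Z_{\tau_j})$ is uniformly integrable. Therefore $Z$ is a martingale and the last expectation tends to zero. Fatou's lemma gives the entropy bound.

(ii) The process $V$ is the same in both models. Take $\phi$ from the modified model, but form $X=\int\phi\cdot dR$ and $\tau_j$ in the original one. The computation in Lemma 2.5 shows that $e^Xv(\cdot,V)$ has drift $\frac12e^Xv(1-\chi)|\sigma^\top\phi|^2\le0$. It is therefore a supermartingale. As $X^{\tau_j}$ is a bounded $Q$-martingale, (2.4) yields

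$$I(Q,P)\ge\mathbb E_Q[X_{\tau_j}+u(\tau_j,V_{\tau_j})]-u(t,y)=\mathbb E_Q[u(\tau_j,V_{\tau_j})]-u(t,y).$$

The last expectation tends to zero by dominated convergence. □

The next estimate replaces the growth conditions. Choose $\xi_0$ such that $\Omega_0=\{\Xi\le\xi_0\}$ has probability at least $1/2$, and put

$$q=\tfrac12\Big(|\sigma^{-1}b|+\int|\sigma^{-1}w|\,d\nu\Big)^2.$$

**LEMMA 2.7.** *Every mild solution satisfies*

$$u(t,y)\ge-\log2-\mathbb E\Big[\int_t^Tq(s,V_s)\,ds\,\Big|\,\Omega_0\Big],$$

*and the right-hand side is locally bounded on $D$.*

PROOF. By (2.3), on $\Omega_0$ the process $V$ stays in a deterministic compact set, uniformly for bounded $y$. This proves the second claim.

Let $\bar X=\int_t^T(\phi\cdot b+\frac12|\sigma^\top\phi|^2)\,ds+((\phi\cdot w)*N)_T$. Conditioning on $N$ and then using Jensen's inequality, we obtain

$$e^{u(t,y)}=\mathbb E[e^{X_T}]=\mathbb E[e^{\bar X}]\ge\tfrac12\exp\mathbb E[\bar X\mid\Omega_0].$$

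The Mecke formula ([11], Theorem 4.1) states that $\mathbb E\int\Psi(z,N)N(dz)=\mathbb E\int\Psi(z,N+\delta_z)\,ds\,\nu(dx)$ for $\Psi\ge0$, where $z=(s,x)$. Adding an atom at time $s$ leaves $V_{s-}$ unchanged and does not decrease $\Xi$. Hence

$$\mathbb E\big[1_{\Omega_0}(|\phi\cdot w|*N)_T\big]\le\mathbb E\Big[1_{\Omega_0}\int_t^T\!\!\int|\phi\cdot w|\,d\nu\,ds\Big]<\infty.$$

Finally, $\phi\cdot b-\int|\phi\cdot w|\,d\nu+\frac12|\sigma^\top\phi|^2\ge-q$. □

We shall also need the dual form of $g$. Let $\ell(z)=z\log z-z+1$ and, for bounded $z:\mathbb X\to[0,\infty)$, define

$$h(t,y,z)=\int\ell(z)\,d\nu+\tfrac12\Big|\sigma^{-1}\Big(b+\int wz\,d\nu\Big)\Big|^2.$$

Apply Young's inequality $z\xi\le\ell(z)+e^\xi-1$ with $\xi=\Delta u+\phi\cdot w$ and complete the square. If $z\Delta u$ and $e^{\Delta u}-1$ are $\nu$-integrable, this gives

$$\int z\,\Delta u\,d\nu\le g(t,y,u)+h(t,y,z),\qquad\text{with equality for }z=\zeta(t,y,\cdot).\tag{2.11}$$

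We write $h^u(t,y)=h(t,y,\zeta(t,y,\cdot))$.

**LEMMA 2.8.** *Let $u$ be a continuous mild solution which is locally Lipschitz in $y$, uniformly in $t$. Then*

$$u(s,V_s)=u(t,y)-\int_t^sg(r,V_r,u)\,dr+(\Delta u*N)_s.\tag{2.12}$$

*The process $u(\cdot,V)-\int h^u\,ds$ is a local $Q^u$-martingale, and*

$$I(Q^u,P)=\mathbb E_{Q^u}\int_t^Th^u(s,V_s)\,ds.\tag{2.13}$$

*If $\nabla u$ exists and is continuous on $D$, then $u$ is a classical solution.*

The proof is in the Appendix.

**REMARK 2.9.** The following construction provides competitors to the MEMM. Let $z>0$ and $\theta$ be locally bounded and predictable for the filtration of $N$, and suppose that $Z^N=\mathcal E((z-1)*\widetilde N)$ is a martingale. Conditioning on $N$ shows that $Z^N\mathcal E(\int\theta\cdot dB)$ is the density process of a measure $Q$ with

$$I(Q,P)=\mathbb E[Z_T^N\log Z_T^N]+\tfrac12\,\mathbb E\Big[Z_T^N\int_t^T|\theta_s|^2ds\Big].\tag{2.14}$$

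By Girsanov's theorem, $Q\in\mathcal M(t,y)$ if $b+\sigma\theta+\int wz\,d\nu=0$ along $V^{t,y}$.

## 3. The general model.

We begin with bounded coefficients. The measure $\nu$ may be infinite.

**LEMMA 3.1.** *Suppose that $|\sigma^{-1}b|\le C$ and $|\sigma^{-1}w|\le C\kappa$ on $D$. Then there is a bounded continuous mild solution $u\le0$.*

*Suppose in addition that all coefficients have $y$-derivatives which are continuous on $D$, with $|\partial_y(\sigma^{-1}b)|\le C$ and $|\partial_y(\sigma^{-1}w)|\le C\kappa$. Then $u$ is a classical solution.*

The proof is in the Appendix. We can now determine the MEMM under Assumption 2.1 alone.

**THEOREM 3.2.** *The entropy function is locally bounded, and $u=-H$ is the largest mild solution of (2.7). For every starting point the MEMM exists and is equivalent to $P$. Its density process is given by (2.9) and (2.10), with $\phi$ and $\zeta$ determined by (2.5). In particular, its density is*

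$$\exp\Big(H(t,y)+\int_t^T\phi(s,V_{s-})\cdot dR_s\Big).$$

PROOF. Choose a continuous $\psi\ge1$ on $E$ such that

$$|\sigma^{-1}b|\le C\sqrt\psi,\qquad|\sigma^{-1}w|\le C\sqrt\psi\,\kappa.\tag{3.1}$$

Let model $k$ be the model with $\sigma$ replaced by $\sigma_k=\sqrt{\chi_k}\,\sigma$, where $\chi_k=1+\psi/k$. Its objects carry the index $k$. By Lemma 3.1 it has a bounded mild solution $u_k\le0$. Theorem 2.6, applied in model $k$, in model $k+1$ and in the original model, gives

$$-u_k=H_k=I(Q^{u_k},P),\qquad -u_k\le H_{k+1},\qquad-u_k\le H.\tag{3.2}$$

Since $q_k\le q$, Lemma 2.7 shows that the $u_k$ are locally bounded uniformly in $k$. Hence they decrease to some $u\in\mathcal U$ with $u\ge-H$.

We show that $u$ is a mild solution. By (2.6), $\phi_k$ and $f_k$ are locally bounded uniformly in $k$. At each $(t,y)$, dominated convergence gives $F_k\to F$ locally uniformly in $p$. Thus $f_k\to f$ pointwise.

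Stop the processes $M^k$ of Definition 2.4 when $V$ leaves a ball. The stopped processes are uniformly bounded, purely discontinuous martingales, and they converge pointwise to the stopped process $M$. By Doob's inequality they converge in $\mathcal H^2$, and a subsequence converges uniformly a.s. The limit is therefore a purely discontinuous martingale whose jumps are the limits of the jumps. This is the required property.

Theorem 2.6(i) now yields $H\le I(Q^u,P)\le-u\le H$. So $u=-H$ and $Q^u$ is the MEMM. The same theorem shows that every mild solution is at most $-H$. □

We turn to regularity. By (2.11) with $u=0$,

$$m(t,y):=-g(t,y,0)=\min_zh(t,y,z)\ge0.$$

This is the minimal entropy rate of the Lévy model whose coefficients are frozen at $(t,y)$.

**ASSUMPTION 3.3.**

1. All coefficients have $y$-derivatives which are continuous on $D$ for each $x$.
2. For some constant $L$ and all $i\le n$,
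$$|\sigma^{-1}\partial_i\sigma|\le L,\qquad|\sigma^{-1}\partial_ib|^2\le L(1+m),\qquad|\sigma^{-1}w|+|\sigma^{-1}\partial_iw|\le L\kappa.$$
3. Either $\sigma^{-1}b$ is bounded, or there is a compact set $K\subset E$ such that, with the operator norm,
$$\|\mathrm{Id}+\partial_y\gamma\|\le1\quad\text{and}\quad\partial_yw=0\qquad\text{for }y\notin K.\tag{3.3}$$

**REMARK 3.4.** If $E$ is compact, items 2 and 3 reduce to $|\partial_yw|\le C\kappa$. So the next theorem contains Theorem 3.8 of [14], read as in Remark 2.2 and with continuous derivatives.

Item 3 also holds whenever $\gamma$ and $w$ do not depend on $y$. Suppose that, in addition, $d=1$ and $b=\mu+\alpha\sigma^2$, where $\sigma$ is bounded away from zero and $\log\sigma$ has a bounded continuous gradient. Taking $p=-\alpha$ in the definition of $g$ gives $m\ge\frac12\alpha^2\sigma^2-C$, so item 2 holds as well. This covers variances which are sums or exponentials of positive Ornstein–Uhlenbeck processes, after the change of variable used in Section 4.1.

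**THEOREM 3.5.** *Under Assumption 3.3, $u=-H$ is a classical solution of (2.7).*

PROOF. Since $m\le h(t,y,1)\le C(1+|\sigma^{-1}b|^2)$, item 2 gives $|\partial_i(\sigma^{-1}b)|\le C(1+|\sigma^{-1}b|)$. As $E$ is convex, $\sigma^{-1}b$ and its derivative grow at most exponentially. In the proof of Theorem 3.2 we may therefore take

$$\psi(y)=\exp\big(c\sqrt{1+|y|^2}\big)$$

with $c$ large. Then $|\nabla\log\chi_k|\le c$, and the second part of Lemma 3.1 shows that each $u_k$ is a classical solution of model $k$.

If $\sigma^{-1}b$ is bounded, we put $K=E$. In both cases (3.3) holds, and by Lemma 2.7 the functions $\sigma^{-1}b$ and $u_k$ are bounded on $[0,T]\times K$ uniformly in $k$. Write $Q_k=Q^{u_k}$ and

$$h_k^*(t,y)=h_k(t,y,z),\qquad G_k(t,y)=\nabla_yh_k(t,y,z),\qquad\text{evaluated at }z=\zeta_k(t,y,\cdot).$$

*Step 1. A formula for the gradient.* Fix $(t,y)$ with $y$ in the interior of $E$. Under the corresponding measure $Q_k$, the compensator of $N$ is $z_s(x)\,ds\,\nu(dx)$, where $z_s=\zeta_k(s,V^{t,y}_{s-},\cdot)$ is bounded. For any $y'\in E$, (2.11) and (2.12) show that

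$$u_k(\cdot,V^{t,y'})-\int h_k(s,V_s^{t,y'},z_s)\,ds$$

is a local $Q_k$-supermartingale. As $u_k$ is bounded,

$$-u_k(t,y')\le\mathbb E_{Q_k}\int_t^Th_k(s,V_s^{t,y'},z_s)\,ds.$$

By (2.13) and (3.2), equality holds at $y'=y$. For fixed $k$, the gradient of $h_k(s,\cdot,z_s)$ is bounded. Moreover $e^{(\kappa*N)_T}$ is $Q_k$-integrable, because $z$ is bounded. By (2.3) we may differentiate under the expectation, and the gradients of the two sides agree at $y$:

$$\nabla u_k(t,y)=-\mathbb E_{Q_k}\int_t^TG_k(s,V_s)J_s\,ds.\tag{3.4}$$

*Step 2. Uniform estimates.* From now on constants do not depend on $k$. On $[0,T]\times K$, (2.6) gives $|\sigma_k^\top\phi_k|\le C$, hence $|\phi_k\cdot w|\le C$. Since $(1-\xi)e^\xi\le1$ for $\xi\le0$, we obtain

$$\zeta_k\le\big(1-u_k(t,y+\gamma)\big)\zeta_k\le C\qquad\text{on }[0,T]\times K.\tag{3.5}$$

Let $\theta=\sigma_k^{-1}(b+\int w\zeta_k\,d\nu)$, so that $|\theta|^2\le2h_k^*$. The $i$th component of $G_k$ is

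$$\theta\cdot\Big(-\sigma_k^{-1}(\partial_i\sigma_k)\theta+\sigma_k^{-1}\partial_ib+\int\sigma_k^{-1}(\partial_iw)\,\zeta_k\,d\nu\Big).$$

The matrix $\sigma_k^{-1}\partial_i\sigma_k$ is bounded. Since $h_k\ge h/\chi_k\ge m/\chi_k$, we have $|\sigma_k^{-1}\partial_ib|^2\le L(1+h_k^*)$. The integral vanishes outside $K$, and it is bounded on $K$ by (3.5). Therefore

$$|G_k|\le C(1+h_k^*).\tag{3.6}$$

By (3.3), $|J_s|\le C\Pi_s$, where

$$\Pi_s=\prod\big(1+\kappa(x)1_K(V_{r-})\big)$$

and the product runs over the atoms $(r,x)$ of $N$ with $t<r\le s$. By Lemma 2.8, the process $U=1-u_k(\cdot,V)\ge1$ has $Q_k$-drift $-h_k^*$. Hence the $Q_k$-drift of $\Pi^2U$ is

$$\Pi^2\Big(-h_k^*+1_K\int(2\kappa+\kappa^2)\big(1-u_k(s,V_s+\gamma)\big)\zeta_k\,d\nu\Big)\le\Pi^2(C_0-1-h_k^*)$$

for some $C_0\ge1$, by (3.5). It follows that

$$e^{-C_0s}\Pi_s^2U_s+\int_t^se^{-C_0r}\Pi_r^2(1+h_k^*)\,dr$$

is a nonnegative local $Q_k$-supermartingale. Consequently

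$$\mathbb E_{Q_k}\int_t^T\Pi_s^2(1+h_k^*)\,ds\le C\big(1-u_k(t,y)\big).\tag{3.7}$$

Together with (3.4) and (3.6) this gives $|\nabla u_k|\le C(1-u_k)$. The bound extends to all of $D$ by continuity.

*Step 3. Convergence of the coefficients.* The gradients $\nabla u_k$ are now locally bounded uniformly in $k$. So (2.8) holds uniformly in $k$, and (2.7) shows that $\partial_tu_k$ is locally bounded uniformly in $k$ as well. Thus $u_k\to u$ locally uniformly, $u$ is locally Lipschitz, and Lemma 2.8 applies to $u$.

Let $(t_k,y_k)\to(t,y)$. Then $\Delta u_k(t_k,y_k,x)\to\Delta u(t,y,x)$ for each $x$. By dominated convergence and strict convexity, $\phi_k(t_k,y_k)\to\phi(t,y)$. The same convergence follows for $\zeta_k$, $h_k^*$ and $G_k$. For $h_k^*$ we use $\ell(\zeta_k)\le(\zeta_k-1)^2\le C\kappa$. The limit of $h_k^*$ is $h^u$, and we call the limit of $G_k$ simply $G$.

*Step 4. Convergence of the gradients.* Let $(t_k,y_k)\to(t,y)\in D$ with $y_k$ in the interior of $E$. Denote by $V^k,J^k,\Pi^k,Z^k$ the processes of model $k$ started at $(t_k,y_k)$. Almost surely, the paths $V^k$ are uniformly bounded and converge to $V$, and $J^k_s\to J_s$ for $s>t$. By Step 3, (2.9) and the dominated convergence theorem for stochastic integrals, $Z_s^k\to Z_s$ in probability for $s>t$. Hence

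$$\eta_k:=1_{\{s>t_k\}}Z_s^k\big(1+h_k^*(s,V_s^k)\big)\ \longrightarrow\ \eta:=1_{\{s>t\}}Z_s\big(1+h^u(s,V_s)\big)$$

in $P\otimes ds$-measure. By (2.13), (3.2) and Theorem 3.2,

$$\mathbb E\int_0^T\eta_k\,ds=T-t_k-u_k(t_k,y_k)\ \longrightarrow\ T-t-u(t,y)=\mathbb E\int_0^T\eta\,ds.$$

By Scheffé's lemma, $(\eta_k)$ is uniformly integrable. By (3.7), $\eta_k(\Pi^k)^2$ is bounded in $L^1$. The Cauchy–Schwarz inequality then shows that $(\eta_k\Pi^k)$ is uniformly integrable.

By (3.6), $1_{\{s>t_k\}}Z^k|G_kJ^k|\le C\eta_k\Pi^k$. We may therefore pass to the limit in (3.4):

$$\nabla u_k(t_k,y_k)\ \longrightarrow\ -\mathbb E\int_t^TZ_sG(s,V_s)J_s\,ds.$$

Each $\nabla u_k$ is continuous and the interior of $E$ is dense, so this holds for all sequences $(t_k,y_k)\to(t,y)$. Hence $\nabla u_k$ converges locally uniformly. Thus $\nabla u$ exists and is continuous, and $u$ is classical by Lemma 2.8. □

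## 4. The MEMM in special cases.

### 4.1. *The Barndorff-Nielsen/Shephard model.*

Let $Y=x*N$ be a driftless subordinator. Its Lévy measure $\nu$ on $(0,\infty)$ satisfies only $\int(1\wedge x)\,\nu(dx)<\infty$. The BN–S model is

$$d\log S_s=(\mu+\beta V_s)\,ds+\sqrt{V_s}\,dB_s+\rho\,dY_s,\qquad dV_s=-\lambda V_s\,ds+dY_s,$$

with $\mu,\beta\in\mathbb R$, $\rho\le0$, $\lambda>0$ and a positive initial variance. The usual time change of $Y$ is absorbed into $\nu$. With $\alpha=\beta+\frac12$ we have $b=\mu+\alpha y$, $\sigma^2=y$ and $w(x)=e^{\rho x}-1$. Equation (2.7) becomes

$$\partial_tu-\lambda y\,\partial_yu+\min_p\Big\{p(\mu+\alpha y)+\tfrac12p^2y+\int\big(e^{u(t,y+x)-u(t,y)+pw(x)}-1\big)\nu(dx)\Big\}=0\tag{4.1}$$

on $[0,T]\times(0,\infty)$, with $u(T,\cdot)=0$.

The leading part of the solution is affine, as in the models of [10, 15]. Define

$$A(t)=\frac{\alpha^2}{2\lambda}\big(1-e^{-\lambda(T-t)}\big),\qquad\zeta_0(t,x)=e^{-A(t)x-\alpha w(x)},\qquad\mu_0(t)=\mu+\int w\,\zeta_0\,d\nu,$$

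$$H_0(t,y)=A(t)y+\int_t^T\Big(\alpha\mu+\int(1-\zeta_0)\,d\nu\Big)ds.$$

These integrals are finite for every $\nu$.

**THEOREM 4.1.** *In every BN–S model the following hold.*

(i) *The function $u=-H$ is the only $C^1$ solution of (4.1) which vanishes at $T$ and is bounded from above. The MEMM exists, is equivalent to $P$, and has the density process (2.10).*

(ii) *The remainder $H_1=H-H_0$ satisfies*

$$0\le H_1(t,y)\le\frac1{2y}\int_t^Te^{\lambda(s-t)}\mu_0(s)^2\,ds.\tag{4.2}$$

*For each $\varepsilon>0$ there is a constant $C$ such that $|\phi(t,y)+\alpha|\le C/y$ for $y\ge\varepsilon$. In particular, the process $\phi(s,V_{s-})$ is bounded.*

PROOF. *Step 1. Existence.* As in [14], use $e^{\lambda s}V_s$ as the factor. It is increasing, so we may take $E=[\varepsilon,\infty)$ for any $\varepsilon>0$. In the new variable $a=0$ and $\gamma=e^{\lambda t}x$. Assumptions 2.1 and 3.3 hold with $\kappa=C(1\wedge x)$ and $K=\emptyset$, by Remark 3.4. Since $H$ does not depend on $\varepsilon$, Theorems 3.2 and 3.5 give all of (i) except uniqueness. We continue in the original variable.

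*Step 2. The estimates.* We have

$$h(s,y,z)=\int(\ell(z)+\alpha wz)\,d\nu+\alpha\mu+\tfrac12\alpha^2y+\frac{(\mu+\int wz\,d\nu)^2}{2y}.$$

Each term is bounded from below, the first by $\int(1-e^{-\alpha w})\,d\nu$. Moreover,

$$\tfrac12\alpha^2\int_t^TV_s\,ds=A(t)y+\int_t^TA(s)\,dY_s,\qquad\ell(z)+(Ax+\alpha w)z=\zeta_0\,\ell(z/\zeta_0)+1-\zeta_0.$$

If $N$ has compensator $z_s(x)\,ds\,\nu(dx)$ under $Q$, it follows that

$$\mathbb E_Q\int_t^Th(s,V_s,z_s)\,ds=H_0(t,y)+\mathbb E_Q\int_t^T\Big[\int\zeta_0\,\ell\Big(\frac{z_s}{\zeta_0}\Big)d\nu+\frac{(\mu+\int wz_s\,d\nu)^2}{2V_s}\Big]ds.\tag{4.3}$$

For the MEMM the left-hand side equals $H(t,y)$ by (2.13), so $H_1\ge0$.

Next take the measure of Remark 2.9 with $z=\zeta_0$ and $\theta=-(\mu_0+\alpha V_-)/\sqrt{V_-}$. It is a martingale measure, and its entropy is the left-hand side of (4.3). Since $V_s\ge ye^{-\lambda(s-t)}$, we obtain the upper bound in (4.2).

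As $F''\ge y$ and $\Delta u=-Ax-\Delta H_1$, we also get

$$y|\phi+\alpha|\le|F'(-\alpha)|=\Big|\mu+\int w\,\zeta_0\,e^{-\Delta H_1}d\nu\Big|\le|\mu|+e^{H_1(t,y)}\int|w|\,\zeta_0\,d\nu.$$

This proves (ii).

*Step 3. Uniqueness.* Let $\tilde u$ be another solution as in (i), and work on the invariant set $\{e^{\lambda t}y\ge\varepsilon\}$. Theorem 3.2 gives $\tilde u\le u$. On this set $q\le\frac12\alpha^2y+C$, and on $\Omega_0$ we have $V_s\le ye^{-\lambda(s-t)}+C$. Lemma 2.7 and $H\ge H_0$ therefore give

$$\tilde u(t,y)\ge-A(t)y-C\ge u(t,y)-C'.$$

Let $\tilde X$ be the process $X$ belonging to $\tilde u$. By Lemma 2.5, $e^{\tilde X+u(\cdot,V)}$ is a local submartingale. It is dominated by a multiple of $e^{\tilde X+\tilde u(\cdot,V)}$, which is a martingale by Theorem 2.6. Hence it is a submartingale, and

$$e^{u(t,y)}\le\mathbb E[e^{\tilde X_T}]=e^{\tilde u(t,y)}.\qquad\square$$

**COROLLARY 4.2.** *Let $\nu\ne0$. Then $Y$ has independent increments under the MEMM if and only if $\rho=\mu=0$ or $P$ is itself a martingale measure.*

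PROOF. If $\rho=0$, then $\mu_0=\mu$. If $\alpha=0$, then $\mu_0=\mu+\int w\,d\nu$. If $\rho<0$ and $\alpha\neq0$, then $\mu_0$ is strictly monotone. So the stated condition is equivalent to $\mu_0\equiv0$. Note also that

$$\zeta=\zeta_0\exp\big(-\Delta H_1+(\phi+\alpha)w\big).\tag{4.4}$$

If $\mu_0\equiv0$, then $H_1=0$ by (4.2), $\phi=-\alpha$ by (2.5), and $\zeta=\zeta_0$ is deterministic.

Conversely, suppose that $Y$ has independent increments. The compensator of $N$ is predictable for the filtration of $Y$, and hence deterministic ([9], Theorem II.4.15). For almost every $s\in(0,T)$ and $\nu$-almost every $x$, the continuous function $\zeta(s,\cdot,x)$ is then constant on the support $\Sigma$ of $V_s$.

For $x\in\operatorname{supp}\nu$ we have $\Sigma+x\subset\Sigma$, since an additional jump of size close to $x$ may occur just before $s$. In particular $\Sigma$ is unbounded. Letting $y\to\infty$ in (4.4), we see that the constant is $\zeta_0(s,x)$. By (2.5), $\phi+\alpha=-\mu_0(s)/y$ on $\Sigma$.

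Fix $y\in\Sigma$ and a nonexceptional $x>0$ in $\operatorname{supp}\nu$, and put $y_j=y+jx$. Then (4.4) gives

$$H_1(s,y_{j+1})-H_1(s,y_j)=-\mu_0(s)w(x)/y_j.$$

Here $H_1(s,y_j)\to0$ and $\sum1/y_j=\infty$. If $\rho<0$, this forces $\mu_0(s)=0$, and $\mu_0\equiv0$ follows by continuity. If $\rho=0$, it gives $H_1(s,y)=0$, and (4.3) yields $\mu=0$. □

**REMARK 4.3.** Uniqueness fails in the class of functions of linear growth. Take $\alpha=\mu=\rho=0$ and $\nu(dx)=2\lambda e^{-x}dx$, and put $e_t=e^{-\lambda(T-t)}$. Direct substitution shows that both $0$ and $\log(1+(1-e_t)^2e^{e_ty})$ solve (4.1) and vanish at $T$.

### 4.2. *A model without classical solution.*

We now show that item 3 of Assumption 3.3 cannot be omitted. In the example, the number of jumps has a tail under the MEMM which is at least geometric. Each of these jumps magnifies a perturbation of the initial value.

**THEOREM 4.4.** *For every $\varepsilon\in(0,1]$ there is a model with $d=n=1$, $E=[0,\infty)$, finite $\nu$ and smooth coefficients which has the following properties.*

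(i) *It satisfies Assumption 2.1, items 1 and 2 of Assumption 3.3, and Assumption 3.1 of [14]. In particular, all $y$-derivatives of first order are bounded, $\sigma\ge1$, $\int w\,d\nu=0$ and $0<b\le\sigma^2$.*

(ii) *The function $H(0,\cdot)$ is not locally Hölder continuous of order $\varepsilon$.*

(iii) *Equation (2.7) has no $C^1$ solution which is bounded from above.*

PROOF. *Step 1. The model.* Let $T=1/e$ and write $\tau=T-t$. Let $\Lambda\ge e^3$ be an even integer, to be fixed later. Take $\nu=\delta_1+\delta_{-1}$, $a=0$, $w(x)=x/2$ and

$$y+\gamma(y,1)=0,\qquad y+\gamma(y,-1)=\Lambda y.$$

Put $c_0=1$. For $k\ge1$ let $s_k=e^{-2k-2}$, and choose a smooth function $c_k(\tau)$ with

$$1\le c_k\le Ce^{3k},\qquad c_k=1\text{ on }[s_k,T],\qquad\int_0^{s_k}c_k\,d\tau=4k+4.$$

Set $b=1$ for $y\in[0,2]$ and $b=c_k(\tau)$ for $y\in[\Lambda^k,2\Lambda^k]$. On $[2\Lambda^k,\Lambda^{k+1}]$ let $b$ be a convex combination of $c_k$ and $c_{k+1}$, the weight being a fixed smooth cutoff function of $y/\Lambda^k$. Since $\Lambda\ge e^3$, $\partial_yb$ is bounded. Finally, put

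$$\sigma^2=b+\sin^2(\pi y/2).$$

Then (i) holds.

Since $\nu$ is finite, the process $M$ of any mild solution is the compensated sum of its jumps. On the event that there are no jumps, this gives the following equation for $v=e^u$:

$$\partial_\tau v(y)=\min_p\Big\{v(y)\big(pb+\tfrac12p^2\sigma^2-2\big)+v(0)e^{p/2}+v(\Lambda y)e^{-p/2}\Big\}.\tag{4.5}$$

As $b\le\sigma^2$, we have $\partial_\tau v\ge-(b/2+2)v$. Therefore

$$v(0)\ge e^{-1},\qquad v\ge e^{-2k-3}\quad\text{on }[\Lambda^k,2\Lambda^k].\tag{4.6}$$

*Step 2. Every mild solution equals $-H$ for $y\in[\Lambda,2\Lambda]$.* Let $n_T$ be the total number of atoms of $N$. For such a starting value, (4.6) gives $\sup_s|u(s,V_s)|\le C(1+n_T)$. By (2.4), $n_T$ is integrable under the MEMM. The claim follows from the two parts of Theorem 2.6. It therefore suffices to show that $H(0,\cdot)$ is not Hölder continuous of order $\varepsilon$ on $[\Lambda,2\Lambda]$.

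*Step 3. The jump rates under the MEMM.* Let $v=e^{-H}$, $v_0=v(0)$ and $v_j=v(\Lambda^j)$ for $j\ge1$. These functions of $\tau$ are at most one, and $b=\sigma^2=c_j$ at $y=\Lambda^j$. All constants below are independent of $k$ and $\Lambda$.

Fix $k\ge1$ and put $\delta=e^{-k}$. Taking $p=-1$ in (4.5) gives $v_j'\le-c_jv_j/2+3$. Hence

$$v_j(s_k)\le e^{-2j-2}+3s_k\le\delta^2\qquad\text{for }j\ge k.$$

On $[s_k,\delta]$ we have $c_j=1$ for all $j\ge k$, and taking $p=-2k$ gives

$$v_j'\le2k^2v_j+\delta+v_{j+1}/\delta.$$

Gronwall's lemma, applied to $\sup_{j\ge k}v_j$, bounds this supremum by $2\delta^2e^{2k^2\delta+1}\le C\delta^2$.

Call the time interval on which $e^{-k-1}\le\tau\le e^{-k}$ the $k$th *window*. Together with (4.6), we have shown that $v_k$, $v_{k+1}$ and $v_{k+2}$ are comparable to $\delta^2$ in the $k$th window.

In this window, at the state $\Lambda^j$ with $j\in\{k,k+1\}$, the rates of the two kinds of jumps are

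$$\zeta_+=\frac{v_0}{v_j}e^{\phi/2},\qquad\zeta_-=\frac{v_{j+1}}{v_j}e^{-\phi/2}.$$

Their product is comparable to $\delta^{-2}$. Comparing the minimizer $\phi$ in (4.5) with $p=-2k$, we find

$$\phi+\tfrac12\phi^2+\zeta_++\zeta_-\le C/\delta.$$

So both rates are comparable to $1/\delta$. In particular $e^{-\phi/2}\ge c/\delta$, and thus $|\phi|\ge1$ if $k$ is large.

Let $Q$ be the MEMM for the starting point $(0,\Lambda)$. The $k$th window has length $(1-1/e)\delta$. Given that $V=\Lambda^k$ at its beginning, each of the following two events has conditional $Q$-probability at least some constant $q_0>0$:

- the window contains no jump;
- the window contains exactly one jump, and this jump has mark $-1$.

Hence the event $\Omega_k$ that $V=\Lambda^k$ throughout the $k$th window satisfies $Q(\Omega_k)\ge q_0^k$.

*Step 4. Perturbation of the starting point.* Let $y_k=(1+\Lambda^{-k})\Lambda$. The factor started from $y_k$ is $V'=(1+\Lambda^{-k})V$. By construction, $b(s,V_s')=b(s,V_s)$ and $\sigma(s,V'_s)\ge\sigma(s,V_s)$. On $\Omega_k$, during the $k$th window, we have $V'=\Lambda^k+1$, so that $\sigma^2(s,V_s')=2$ and $\sigma^2(s,V_s)=1$.

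The measure $Q$ has the form described in Remark 2.9, with $z=\zeta$ and $\theta=\sigma\phi$ evaluated along $V$. Keep $z$ and replace $\theta$ by

$$\theta'=\theta\,\sigma(\cdot,V_-)/\sigma(\cdot,V'_-).$$

This gives an element of $\mathcal M(0,y_k)$. By (2.14), for large $k$,

$$H(0,\Lambda)-H(0,y_k)\ge\tfrac12\,\mathbb E_Q\int_0^T(\theta^2-\theta'^2)\,ds\ge\tfrac14(1-1/e)(q_0/e)^k.$$

On the other hand, $y_k-\Lambda=\Lambda^{1-k}$. Choosing $\Lambda$ with $\Lambda^\varepsilon>e/q_0$ completes the proof. □

**REMARK 4.5.** Theorem 3.2 still gives the MEMM in this example. The example violates only the first condition in (3.3); we do not know whether the second can be dispensed with. As in [14], prices are locally bounded throughout, so the variant of the BN–S model with $\rho>0$ and unbounded jumps is not covered.

## APPENDIX

PROOF OF LEMMA 2.8. By (2.8), $(v(e^{\Delta u}-1))*\widetilde N$ is a well-defined local martingale of finite variation. It is purely discontinuous and has the same jumps as $M$, so it equals $M-M_t$. Thus $v(\cdot,V)$ has finite variation, with continuous part $-\int vg\,ds$. Taking logarithms gives (2.12).

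Under $Q^u$ the compensator of $N$ is $\zeta\,ds\,\nu(dx)$, and locally $\zeta|\Delta u|\le C\kappa$. By the case of equality in (2.11), $u(\cdot,V)-\int h^u\,ds$ is a local $Q^u$-martingale. So is $X$, and hence so is $\log Z-\int h^u\,ds$. For a localizing sequence $(\rho_j)$,

$$\mathbb E[Z_{\rho_j}\log Z_{\rho_j}]=\mathbb E_{Q^u}\int_t^{\rho_j}h^u\,ds.$$

By Jensen's inequality and Fatou's lemma, the left-hand side tends to $I(Q^u,P)$. Monotone convergence on the right gives (2.13).

Finally, suppose that $\nabla u$ is continuous. By (2.8) and dominated convergence, $g(\cdot,\cdot,u)$ is continuous. The increment of the driftless subordinator $(\kappa+\Gamma)*N$ over $(t,t+\delta]$ is $o(\delta)$ in probability. Hence, in probability,

$$V_{t+\delta}=y+a(t,y)\delta+o(\delta),\qquad(\Delta u*N)_{t+\delta}=o(\delta).$$

Inserting this in (2.12) shows that $u(\cdot,y)$ has right derivative $-a\cdot\nabla u-g$. This function is continuous, so $u\in C^1(D)$ and (2.7) holds. □

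PROOF OF LEMMA 3.1. Put $\tilde b=\sigma^{-1}b$, $\tilde w=\sigma^{-1}w$ and $\epsilon=\frac14e^{-T\sup q}$. For continuous $v$ with $\epsilon\le v\le1$, the substitution $\vartheta=\sigma^\top p$ gives $vf=\Phi[v]$, where

$$\Phi[v](t,y)=\min_\vartheta\Big\{v(t,y)\big(\vartheta\cdot\tilde b+\tfrac12|\vartheta|^2\big)+\int v(t,y+\gamma)(e^{\vartheta\cdot\tilde w}-1)\,d\nu\Big\}.$$

The function in braces has Hessian at least $\epsilon\,\mathrm{Id}$. By (2.6), its minimizer $\vartheta[v]$ lies in a fixed ball. On this ball the function and its $\vartheta$-gradient are uniformly bounded linear functionals of $v$. Hence $\vartheta[v]$ and $\Phi[v]$ are bounded, continuous in $(t,y)$, and Lipschitz in $v$ for the supremum norm. Also $\Phi[v]\le0$.

Suppose that a continuous mild solution with $2\epsilon\le v\le1$ has been constructed on $[t_1,T]$. This is trivial for $t_1=T$. For $t\in[(t_1-\delta)^+,t_1]$ define

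$$(\mathcal Tv)(t,y)=\mathbb E\Big[v(t_1,V^{t,y}_{t_1})+\int_t^{t_1}\Phi[v](s,V^{t,y}_s)\,ds\Big],$$

where the first term uses the function already constructed. For a small $\delta$ independent of $t_1$, $\mathcal T$ is a contraction of the set of continuous functions with values in $[\epsilon,1]$.

For the fixed point, the Markov property shows that $M$ is a martingale in the filtration of $N$. It is therefore purely discontinuous, and it has the required jumps because $v$ is continuous. So the mild solution extends to $[(t_1-\delta)^+,T]$. Lemma 2.7, applied on this interval, restores the bound $v\ge2\epsilon$. Finitely many steps prove the first assertion.

Now impose the additional assumptions. Suppose inductively that $v(t_1,\cdot)$ has a bounded continuous gradient. If $v$ has a bounded continuous $y$-gradient, then so does $\Phi[v]$. Indeed, with $\vartheta=\vartheta[v]$, the envelope theorem gives

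$$\begin{aligned}\nabla\Phi[v]={}&\big(\vartheta\cdot\tilde b+\tfrac12|\vartheta|^2\big)\nabla v+\int(e^{\vartheta\cdot\tilde w}-1)\,\nabla v(t,y+\gamma)(\mathrm{Id}+\partial_y\gamma)\,d\nu\\&+v\,\vartheta^\top\partial_y\tilde b+\int v(t,y+\gamma)\,e^{\vartheta\cdot\tilde w}\,\vartheta^\top\partial_y\tilde w\,d\nu.\end{aligned}$$

By (2.3), $|J|\le Ce^{(\kappa*N)_T}$, which is integrable. We may thus differentiate $\mathcal Tv$ under the expectation. The Picard iterates $v^{(j+1)}=\mathcal Tv^{(j)}$, $v^{(0)}=1$, satisfy

$$\nabla v^{(j+1)}=\mathcal A[v^{(j)}]\nabla v^{(j)}+\mathcal B[v^{(j)}].$$

Here $\mathcal A[v]$ is the linear operator on bounded continuous functions which comes from the first line of the formula for $\nabla\Phi$. It has norm at most $C\delta$. The bounded continuous function $\mathcal B[v]$ comes from the second line and the terminal value. Both are Lipschitz in $v$ for the supremum norm.

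Take $\delta$ so small that $C\delta\le1/2$. Since $v^{(j)}\to v$ uniformly, $\nabla v^{(j)}$ converges uniformly to $(\mathrm{Id}-\mathcal A[v])^{-1}\mathcal B[v]$. Hence $v$, and with it $u=\log v$, has a bounded continuous $y$-gradient. By Lemma 2.8, $u$ is a classical solution. □
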